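\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\scal}[2]{\langle{#1},{#2}\rangle}
\newcommand{\abs}[1]{\lvert{#1}\rvert}
\newcommand{\norm}[1]{\lVert{#1}\rVert}
\newcommand{\real}[1]{{\bf R}^{#1}}
\newcommand{\sphere}[1]{{\bf S}^{#1}}
\newcommand{\bd}{\partial}
\newcommand{\dist}{{\rm dist}}
\newcommand{\dv}{{\rm div}}
\newcommand{\En}{\mathcal E}

\begin{document}

\title{Isoperimetric bounds for the whole spectrum of the Dirichlet-to-Neumann
operator acting on forms\footnote{Classification AMS: 58J50, 35P15\newline
Keywords: Differential forms, Dirichlet-to-Neumann operator, Hodge Laplacian,
Isoperimetric ratio}}
\author{Claude}
\date{Autonomous unpublished manuscript}
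\maketitle

\begin{abstract}
We prove that the $k$-th eigenvalue of the Dirichlet-to-Neumann operator on
$p$-forms of a domain $\Omega\subset\real{n+1}$ is at most a constant times
$k^{1/n}\,{\rm Vol}(\bd\Omega)/{\rm Vol}(\Omega)$, with no assumption on curvature
or topology. The exponent is optimal, and for $p<n$ the constant is absolute. For
$p=n\geq 2$ we find the order of the largest possible $k$-th eigenvalue, given the
volume and a bound on the boundary area. We also bound the whole Hodge spectrum of
$\bd\Omega$, in every degree, by the same ratio.
\end{abstract}

\section{Introduction}

Let $\Omega$ be a bounded domain in $\real{n+1}$ with smooth boundary $\Sigma$ and
inner unit normal $N$. We write $\abs\Omega$ and $\abs\Sigma$ for their volumes, and
$$
h(\Omega)=\frac{\abs\Sigma}{\abs\Omega}
$$
for the isoperimetric ratio. The Steklov eigenvalues
$0=\nu_{1,0}<\nu_{2,0}\leq\dots$ of $\Omega$ form the spectrum of the map which sends
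the boundary values of a harmonic function to its outer normal derivative. They grow
like $k^{1/n}$, and all of them can be estimated without any information on the
curvature of $\Sigma$. Colbois, El Soufi and Girouard \cite{CEG1} showed that
$\nu_{k,0}\abs\Sigma^{1/n}\leq C_nk^{2/(n+1)}$, and Provenzano \cite{Pr} recently
proved that
\begin{equation}\label{prov}
\nu_{k,0}(\Omega)\leq C_n\,\frac{k^{1/n}}{\abs\Omega^{1/(n+1)}}.
\end{equation}
Both proofs use cut-off functions with disjoint supports, in the tradition of
Korevaar \cite{Ko}. Our aim is to obtain bounds of this kind for differential forms.

\subsection{The operator on forms and its known upper bounds}

Let $J^\star$ denote restriction to $\Sigma$, and call a form $\omega$ on $\Omega$
{\it tangential} if $i_N\omega=0$ on $\Sigma$. For $0\leq p\leq n$, every $p$-form
$\phi$ on $\Sigma$ has a unique tangential extension $\widehat\phi$ with
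$\Delta\widehat\phi=0$, where $\Delta=d\delta+\delta d$. Raulot and Savo \cite{RS1}
introduced the operator
$$
T^{[p]}\phi=-i_Nd\widehat\phi .
$$
They proved that it is elliptic, self-adjoint and non-negative, and that the dimension
of its kernel is the Betti number $b_p=b_p(\Omega)$. Its eigenvalues
$\nu_{1,p}\leq\nu_{2,p}\leq\dots$ are given by
\begin{equation}\label{minmax}
\nu_{k,p}(\Omega)=\inf_{W}\ \sup_{\omega\in W\setminus\{0\}}
\frac{\En(\omega)}{\int_\Sigma\abs\omega^2},\qquad
\En(\omega)=\int_\Omega\abs{d\omega}^2+\abs{\delta\omega}^2,
\end{equation}
where $W$ runs over the $k$-dimensional spaces of tangential $p$-forms on which
$J^\star$ is injective.

In \cite{RS2} the same authors computed the spectrum of the ball and showed that
$$
\nu_{1,p}(\Omega)\leq\frac{p+1}{n+1}\,h(\Omega).
$$
Yang and Yu \cite{YY} extended this to finitely many eigenvalues:
$$
\nu_{b_p+k,p}(\Omega)\leq\frac{\binom np}{\binom{n+1}{p+1}+1-k}\,h(\Omega)
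\qquad\text{for } 1\leq k\leq\binom{n+1}{p+1}.
$$
These arguments start from parallel forms, so they stop when the parallel forms are
exhausted. Comparison with the spectrum of $\Sigma$, as in \cite{GKLP}, reaches all
$k$, but with constants that depend on the geometry of $\Sigma$. To our knowledge, for
$p\geq1$ and general $k$ no bound in terms of $\abs\Omega$ and $\abs\Sigma$ was known.
The scalar method does not apply, because a cut-off of a parallel form is not
tangential. On closed manifolds, Korevaar's conformal bound is in fact false for forms
of intermediate degree \cite{CE}.

\smallskip
This paper contains three results.

\smallskip
$\bullet$\quad In degrees $p<n$ we bound every positive eigenvalue of $T^{[p]}$ by
$h(\Omega)$, with the exponent of Weyl's law and an absolute constant.

$\bullet$\quad In degree $n$ we prove a stronger bound, which for $n\geq2$ is optimal
in $k$, $\abs\Omega$ and $\abs\Sigma$ simultaneously.

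$\bullet$\quad We bound every eigenvalue of the Hodge Laplacian of $\Sigma$ by
$h(\Omega)^2$, as a case of an estimate for closed Riemannian manifolds.

\subsection{An upper bound for the whole spectrum}

\begin{thm}\label{main}
Let $\Omega$ be a smooth bounded domain in $\real{n+1}$, with $n\geq2$, and let
$0\leq p\leq n-1$. Then, for every $k\geq1$, the $k$-th positive eigenvalue of
$T^{[p]}$ satisfies
$$
\nu_{b_p+k,p}(\Omega)\leq 9\,\frac{\abs\Sigma}{\abs\Omega}\,k^{1/n}.
$$
\end{thm}

The same bound holds for the larger eigenvalues of Karpukhin's operator \cite{Ka}; see
Remark \ref{karp}. The proof uses no cut-off. We test a dual form of \eqref{minmax}
with co-closed plane waves, which need not satisfy any boundary condition. After
averaging over the frequency, the domain enters only through $\abs\Sigma$ and the
Fourier transform of its characteristic function.

In degree $n$ this is not possible, since a co-closed $(n+1)$-form is parallel. We use
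instead the fourth order Steklov problem of Kuttler and Sigillito \cite{KS}, whose
eigenvalues are
\begin{equation}\label{defq}
q_k(\Omega)=\inf_{W}\ \sup_{v\in W\setminus\{0\}}
\frac{\int_\Omega(\Delta v)^2}{\int_\Sigma(\bd v/\bd N)^2}.
\end{equation}
Here $W$ runs over the $k$-dimensional spaces of smooth functions vanishing on $\Sigma$
on which $v\mapsto\bd v/\bd N$ is injective. For $k=1$, the relation of this problem
with $T^{[n]}$ was studied in \cite{RS3}.

\begin{thm}\label{top}
Let $\Omega$ be a smooth bounded domain in $\real{n+1}$, with $n\geq1$. Then, for every
$k\geq1$,
$$
\nu_{k,n}(\Omega)\leq q_k(\Omega)\leq
C_n\Big(\frac{\abs\Sigma}{\abs\Omega}+\frac{k^{1/n}}{\abs\Omega^{1/(n+1)}}\Big).
$$
\end{thm}

The isoperimetric inequality gives $\abs\Omega^{-1/(n+1)}\leq C_nh(\Omega)$, so the two
theorems together cover all positive degrees.

\begin{cor}
For every smooth bounded domain in $\real{n+1}$, all $1\leq p\leq n$ and all $k\geq1$,
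one has $\nu_{k,p}(\Omega)\leq C_n\,h(\Omega)\,k^{1/n}$.
\end{cor}

\subsection{The Hodge Laplacian of the boundary}

Let $M$ be a closed oriented Riemannian $n$-manifold. For $1\leq p\leq n$, let
$\lambda'_{1,p}\leq\lambda'_{2,p}\leq\dots$ be the eigenvalues of its Hodge Laplacian on
exact $p$-forms. Reilly \cite{Re} and Chavel \cite{Ch} bounded the first positive
eigenvalue of $\Sigma$ on functions by $n\,h(\Omega)^2/(n+1)^2$; for the first eigenvalue
on forms see Guerini and Savo \cite{GS}. Colbois, El Soufi and Girouard \cite{CEG2} then
bounded all the eigenvalues on functions in terms of $\abs\Omega$ and $\abs\Sigma$. We do
this in every degree, and the embedding can be replaced by any map that does not increase
lengths. For a smooth map $\Phi:M\to\real{n+1}$ define the {\it enclosed volume}
$$
V(\Phi)=\Big|\int_M\Phi^\star(x_1\,dx_2\wedge\dots\wedge dx_{n+1})\Big|.
$$

\begin{thm}\label{hodge}
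Let $M^n$ be closed and oriented, and let $\Phi:M\to\real{n+1}$ be a smooth
$1$-Lipschitz map with $V(\Phi)\neq0$. Then, for all $1\leq p\leq n$ and $k\geq1$,
$$
\lambda'_{k,p}(M)\leq C_n\Big(\frac{\abs M}{V(\Phi)}\Big)^2k^{2/n}.
$$
\end{thm}

The positive spectrum on functions is the spectrum on exact $1$-forms. Taking for $\Phi$
the inclusion of $\Sigma$, we get:

\begin{cor}
Let $\Sigma$ be the boundary of a smooth bounded domain $\Omega\subset\real{n+1}$. In
every degree $0\leq p\leq n$, the $k$-th positive eigenvalue of the Hodge Laplacian of
$\Sigma$ is at most $C_n\,h(\Omega)^2\,k^{2/n}$.
\end{cor}

Theorem \ref{hodge} also applies when $M$ has a $1$-Lipschitz map of degree $D\neq0$ onto
a round sphere of radius $\rho$, for then $V(\Phi)=c_n\abs D\rho^{n+1}$. In this case it
resembles the bound of Vafa and Witten \cite{VW} for Dirac operators, but it treats each
degree separately and does not count harmonic forms.

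\subsection{Optimality}

Let $A_0$ be the boundary area of the ball of unit volume in $\real{n+1}$.

\begin{prop}\label{opt}
Let $n\geq2$ and $A\geq A_0$.

\smallskip\noindent
a) On a ball, for every $p$, one has
$\lim_{k\to\infty}\nu_{k,p}/(h\,k^{1/n})\geq1/(2e)$.

\smallskip\noindent
b) There is a convex domain with $\abs\Omega=1$ and $\abs\Sigma=A$ such that
$$
\nu_{1,p}(\Omega)\geq\frac{A}{n+1}\quad(2\leq p\leq n),\qquad
\lambda'_{1,p}(\Sigma)\geq\frac{A^2}{(n+1)^2}\quad(2\leq p\leq n-1).
$$
c) For every $k\geq1$,
$$
c_n\big(A+k^{1/n}\big)\leq
\sup\big\{\nu_{k,n}(\Omega):\abs\Omega=1,\ \abs\Sigma\leq A\big\}
\leq C_n\big(A+k^{1/n}\big).
$$
\end{prop}

By a), the exponent in Theorem \ref{main} is optimal, and the constant $9$ is within a
factor $18e$ of the best one in every dimension and degree. By b), the volume bound
\eqref{prov} fails for $p\geq2$, and the powers of $h(\Omega)$ in our estimates cannot be
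lowered in the degrees indicated. We do not know whether the additive bound of Theorem
\ref{top} also holds for $\nu_{k,p}$ when $1\leq p\leq n-1$.

\smallskip
From now on $m=n+1$, and $\varpi_m$ is the volume of the unit ball of $\real m$. The
letters $c$ and $C$ denote positive constants that depend only on $n$.

\section{Proof of Theorem \ref{main}}

In this section $0\leq p\leq n-1$, forms may be complex valued, and $\nu_j=\nu_{j,p}$,
$b=b_p$. We denote by $(\cdot,\cdot)_\Omega$ and $(\cdot,\cdot)_\Sigma$ the $L^2$ inner
products. If $\Psi$ is a co-closed $(p+1)$-form on $\Omega$, Green's formula reads
\begin{equation}\label{green}
(\Psi,d\omega)_\Omega=-(i_N\Psi,J^\star\omega)_\Sigma .
\end{equation}

\subsection{A duality lemma}

Let $(\phi_j)$ be an orthonormal basis of real eigenforms of $T^{[p]}$. For every
tangential $\omega$, the bilinear form associated with $\En$ satisfies
$\En(\omega,\widehat\phi_j)=\nu_j(J^\star\omega,\phi_j)_\Sigma$. Hence
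$d\widehat\phi_j=0$ for $j\leq b$, and the forms $\widehat\phi_j/\sqrt{\nu_j}$ with $j>b$
are $\En$-orthonormal. For $j>b$ we set
$$
\eta_j=\frac{d\widehat\phi_j}{\sqrt{\nu_j}},\qquad\text{so that}\quad
\norm{\eta_j}_{L^2(\Omega)}\leq1.
$$
Let $\chi$ be the characteristic function of $\Omega$. Let $\Pi$ be the orthogonal
projection, in the space of $L^2$ forms of degree $p+1$ on the whole of $\real m$, onto
the closure of the differentials of smooth compactly supported forms.

\begin{lemma}\label{dual}
Every smooth co-closed $(p+1)$-form $\Psi$ on $\real m$ satisfies
$$
\sum_{j>b}\nu_j\abs{(\Psi,\eta_j)_\Omega}^2=\int_\Sigma\abs{i_N\Psi}^2,\qquad
\sum_{j>b}\abs{(\Psi,\eta_j)_\Omega}^2\geq\int_{\real m}\abs{\Pi(\chi\Psi)}^2 .
$$
\end{lemma}

\begin{proof}
Put $a_j=-(i_N\Psi,\phi_j)_\Sigma$. By \eqref{green}, $a_j=0$ for $j\leq b$ and
$a_j=\sqrt{\nu_j}\,(\Psi,\eta_j)_\Omega$ for $j>b$. The first assertion is then
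Parseval's identity on $\Sigma$.

Let $\alpha$ be a smooth compactly supported $p$-form on $\real m$. By the Hodge
decomposition on $\Omega$ (see \cite{Sch}), there is a smooth tangential form $\theta$ on
$\overline\Omega$ with $d\theta=d\alpha$ and $\delta\theta=0$. Put
$c_j=(J^\star\theta,\phi_j)_\Sigma$. Bessel's inequality for $\En$ gives
$$
\sum_{j>b}\nu_j\abs{c_j}^2\leq\En(\theta)=\int_\Omega\abs{d\alpha}^2
\leq\int_{\real m}\abs{d\alpha}^2 .
$$
By \eqref{green} and the Cauchy--Schwarz inequality,
$$
\abs{(\Psi,d\alpha)_\Omega}^2=\Big|\sum_{j>b}a_j\overline{c_j}\Big|^2
\leq\sum_{j>b}\frac{\abs{a_j}^2}{\nu_j}\,\int_{\real m}\abs{d\alpha}^2 .
$$
Taking the supremum over $\alpha$ proves the second assertion.
\end{proof}

\subsection{An isoperimetric inequality}

For $\Lambda>0$ define
$$
D(\Lambda)=\frac1{(2\pi)^m}\int_{\real m}\abs{\mathcal F\chi(\zeta)}^2\,
\frac{\abs\zeta^2}{\Lambda^2+\abs\zeta^2}\,d\zeta ,
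$$
where $\mathcal F\chi(\zeta)=\int_\Omega e^{-i\scal\zeta x}dx$. Let $R$ be the radius of
the ball $B$ centered at the origin with $\abs B=\abs\Omega$.

\begin{lemma}\label{iso}
One has $D(\Lambda)\geq\abs\Omega\,(1+2\Lambda R/m)^{-1}$.
\end{lemma}

\begin{proof}
By Plancherel's theorem,
$$
D(\Lambda)=\min_{u\in H^1(\real m)}\int_{\real m}(\chi-u)^2+\Lambda^{-2}\abs{\nabla u}^2 ,
$$
and we may take $u\geq0$. Schwarz symmetrization of $\chi$ and $u$ increases neither term
(see \cite[Theorem 3.5 and Lemma 7.17]{LL}). So, for some $u\in H^1(\real m)$, we have
$D(\Lambda)\geq E_1+E_2$, where
$$
E_1=\int_B(1-u)^2+\Lambda^{-2}\abs{\nabla u}^2,\qquad
E_2=\int_{\real m\setminus B}u^2+\Lambda^{-2}\abs{\nabla u}^2 .
$$
Apply the divergence theorem to $(1-u)^2x/R$ inside $B$ and to $u^2x/\abs x$ outside $B$,
and use $2st\leq\Lambda s^2+t^2/\Lambda$. This gives
$$
\int_{\bd B}(1-u)^2\leq\Big(\frac mR+\Lambda\Big)E_1,\qquad
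\int_{\bd B}u^2\leq\Lambda E_2 .
$$
Since $1=(1-u)+u$, the triangle and Cauchy--Schwarz inequalities yield
$\abs{\bd B}\leq(m/R+2\Lambda)(E_1+E_2)$. Finally, $\abs{\bd B}=m\abs\Omega/R$.
\end{proof}

\subsection{Averaging over plane waves}

Averaging over plane waves is Kr\"oger's method for the Neumann problem \cite{Kr}. The use
of the projection $\Pi$ is in the spirit of the bounds of Hashin and Shtrikman \cite{HS}
for composite media.

\begin{prop}\label{riesz}
For all $t>0$ and $y>0$,
$$
\sum_{j>b}(t-\nu_j)_+\geq\gamma\,y^m\Big(\frac t{1+y}-h(\Omega)\Big),
\qquad\text{where}\quad
\gamma=\frac nm\binom{n-1}p\frac{(m/4)^m}{\Gamma(m/2+1)^2}.
$$
\end{prop}

\begin{proof}
For $\xi\in\real m\setminus\{0\}$, let $\beta$ run over an orthonormal basis of the
parallel $(p+1)$-forms with $i_\xi\beta=0$. The forms
$$
\Psi_{\xi,\beta}=e^{i\scal\xi x}\beta
$$
are co-closed. They span, at each point, the $(p+1)$-th exterior power of the
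$n$-dimensional space $\xi^\perp$. Therefore every unit vector $X$ satisfies
\begin{equation}\label{trace}
\sum_\beta\abs{i_X\beta}^2=\binom{n-1}p\sin^2\angle(\xi,X).
\end{equation}
Set $\Lambda=my/(2R)$ and
$$
w_j=\frac1{(2\pi)^m}\int_{\abs\xi<\Lambda}\sum_\beta
\abs{(\Psi_{\xi,\beta},\eta_j)_\Omega}^2\,d\xi,\qquad
K=\frac nm\binom{n-1}p\frac{\varpi_m\Lambda^m}{(2\pi)^m}.
$$
Plancherel's theorem, applied to $\chi\eta_j$, gives $0\leq w_j\leq1$. The mean of
$\sin^2\angle(\xi,X)$ over the ball $\abs\xi<\Lambda$ is $n/m$. So \eqref{trace} and the
first part of Lemma \ref{dual} give
\begin{equation}\label{sum1}
\sum_{j>b}\nu_jw_j=K\abs\Sigma .
\end{equation}

At the frequency $\zeta$, the symbol of $\Pi$ is $X^\flat\wedge i_X$ with
$X=\zeta/\abs\zeta$. The Fourier transform of $\chi\Psi_{\xi,\beta}$ at $\xi+\zeta$ is
$\mathcal F\chi(\zeta)\beta$. Hence, by \eqref{trace},
$$
\sum_\beta\int_{\real m}\abs{\Pi(\chi\Psi_{\xi,\beta})}^2
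=\binom{n-1}p\frac1{(2\pi)^m}\int_{\real m}\abs{\mathcal F\chi(\zeta)}^2
\sin^2\angle(\xi,\xi+\zeta)\,d\zeta .
$$
For $\abs\xi<\Lambda$ we have
$$
\sin^2\angle(\xi,\xi+\zeta)=\frac{\abs\zeta^2\sin^2\angle(\xi,\zeta)}{\abs{\xi+\zeta}^2},
\qquad
\frac12\Big(\frac1{\abs{\xi+\zeta}^2}+\frac1{\abs{\xi-\zeta}^2}\Big)
\geq\frac1{\Lambda^2+\abs\zeta^2}.
$$
Pairing $\xi$ with $-\xi$, we see that the mean of $\sin^2\angle(\xi,\xi+\zeta)$ over
$\abs\xi<\Lambda$ is at least $\frac nm\abs\zeta^2/(\Lambda^2+\abs\zeta^2)$. The second
part of Lemma \ref{dual} and Lemma \ref{iso} now give
\begin{equation}\label{sum2}
\sum_{j>b}w_j\geq K\,D(\Lambda)\geq\frac{K\abs\Omega}{1+y}.
\end{equation}
As $0\leq w_j\leq1$, we get from \eqref{sum1} and \eqref{sum2}
$$
\sum_{j>b}(t-\nu_j)_+\geq\sum_{j>b}(t-\nu_j)w_j
\geq K\abs\Omega\Big(\frac t{1+y}-h(\Omega)\Big).
$$
Since $\abs\Omega=\varpi_mR^m$ and $\varpi_m=\pi^{m/2}/\Gamma(m/2+1)$, we have
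$K\abs\Omega=\gamma y^m$.
\end{proof}

We can now prove Theorem \ref{main}. First, $5^m\gamma\geq18$ for all $m\geq3$. Indeed,
$\gamma=1/(2\pi)$ when $m=3$. When $m\geq4$, the inequality
$\Gamma(m/2+1)\leq(m/2)^{m/2}$ gives $5^m\gamma\geq\frac23(5/2)^4>18$.

Take $t=\nu_{b+k}$ and $y=5k^{1/n}$ in Proposition \ref{riesz}. The left-hand side is at
most $kt$, and so
$$
\frac{h(\Omega)}{\nu_{b+k}}\geq\frac1{1+y}-\frac k{\gamma y^m}
\geq\Big(\frac16-\frac1{18}\Big)k^{-1/n}=\frac19\,k^{-1/n},
$$
as asserted. \qed

\begin{rem}\label{karp}
Karpukhin \cite{Ka} considers the operator $\phi\mapsto-i_Nd\widetilde\phi$ on co-closed
$p$-forms of $\Sigma$, where $\widetilde\phi$ is a harmonic co-closed extension of $\phi$.
He proves that it is self-adjoint and non-negative, with discrete spectrum $(\sigma_j)$.
He also proves that its $k$-th positive eigenvalue is at least $\nu_{b+k,p}$.

Lemma \ref{dual} holds for this operator too. Let $(\phi_j)$ be an orthonormal basis of
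its eigenforms. By \eqref{green}, the forms $\eta_j=d\widetilde\phi_j/\sqrt{\sigma_j}$ with
$\sigma_j>0$ are orthonormal. The form $i_N\Psi$ is co-closed on $\Sigma$, so it can be
expanded in the $\phi_j$. Finally, we take $\theta=\alpha$ and note that
$\sqrt{\sigma_j}\,c_j=(d\alpha,\eta_j)_\Omega$, so that Bessel's inequality applies as
before. Hence Proposition \ref{riesz} and Theorem \ref{main} hold for the positive
eigenvalues of Karpukhin's operator.
\end{rem}

\section{Proof of Theorem \ref{top}}

If $v$ vanishes on $\Sigma$, the $n$-form $\omega=\star dv$ is tangential and co-closed.
Moreover $\abs{d\omega}=\abs{\Delta v}$ in $\Omega$, and $\abs\omega=\abs{\bd v/\bd N}$ on
$\Sigma$. So $\nu_{k,n}\leq q_k$ by \eqref{minmax} and \eqref{defq}. The bound on $q_k$
follows from the next statement.

\begin{prop}\label{unit}
There are positive constants $\varepsilon_0,c_0,C_0$, depending only on $n$, such that if
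$\abs\Sigma\leq\varepsilon_0\abs\Omega$ and $k\leq c_0\abs\Omega^{n/m}$, then
$q_k(\Omega)\leq C_0$.
\end{prop}

Indeed, for any $\Omega$ and $k$, the dilated domain $t\Omega$ satisfies these hypotheses
when
$$
t=\max\big\{h(\Omega)/\varepsilon_0,\ (k/c_0)^{1/n}\abs\Omega^{-1/m}\big\},
$$
and then $q_k(\Omega)=t\,q_k(t\Omega)\leq C_0t$.

\subsection{An auxiliary function}

Write $L=-\Delta=\sum_i\bd_i^2$ on functions, and let $u$ be the solution of
$$
Lu=u-1\quad\text{in }\Omega,\qquad u=0\quad\text{on }\Sigma .
$$
It is smooth on $\overline\Omega$, and $0\leq u\leq1$. We extend it by zero to a function
in $H^1(\real m)$. Put $g=\abs{\nabla u}$, so that $g=\bd u/\bd N$ on $\Sigma$. For
$\phi\in C_c^\infty(\real m)$, integration by parts gives
\begin{align}
\int_\Omega\phi\,(1-u)&=\int_\Omega\scal{\nabla u}{\nabla\phi}+\int_\Sigma\phi\,g,
\label{ia}\\
\int_\Omega\phi\,u(1-u)&=\int_\Omega\phi\,g^2+\int_\Omega u\scal{\nabla u}{\nabla\phi}.
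\label{ib}
\end{align}
Taking for $\phi$ the square of a cut-off function in \eqref{ib}, we get
\begin{equation}\label{cacc}
\int_{B(x,r)}g^2\leq Cr^m\qquad\text{for all $x\in\real m$ and $r\geq1$}.
\end{equation}
The main point is that $u$ is almost constant wherever $g$ is small in $L^2(\Sigma)$,
however large the area of $\Sigma$ may be there.

\begin{lemma}\label{flat}
For every $\varepsilon>0$ there are $r\geq2m+1$ and $\kappa\in(0,\varepsilon]$, depending
only on $n$ and $\varepsilon$, such that for all $x\in\real m$
$$
\int_{\Sigma\cap B(x,r)}g^2\leq\kappa\quad\Longrightarrow\quad
\int_{B(x,2m)}g^2\leq\varepsilon .
$$
\end{lemma}

\begin{proof}
In $\Omega$ we have $L\nabla u=\nabla u$. Hence the smooth function
$g_s=(g^2+s^2)^{1/2}$, $s>0$, satisfies
$$
g_sLg_s=\abs{\nabla^2u}^2+g^2-\abs{\nabla g_s}^2\geq g^2 .
$$
Let $\phi\in C^\infty_c(\real m)$ be non-negative. Put $F=u-u^2/2\in[0,\frac12]$ and
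$\zeta=\phi F$. On $\Sigma$ we have $\zeta=0$ and $\bd\zeta/\bd N=\phi g$. Green's formula
for $\zeta$ and $g_s$ gives, as $s\to0$,
$$
\int_\Sigma\phi\,g^2\geq\int_\Omega g\,(\zeta-L\zeta).
$$
Now
$$
\zeta-L\zeta=\phi\big(F+(1-u)^2+g^2\big)-2(1-u)\scal{\nabla\phi}{\nabla u}-F\,L\phi ,
$$
and $F+(1-u)^2+g^2\geq\frac12+g^2\geq\frac14+g$. Therefore
\begin{equation}\label{bochner}
\int_\Sigma\phi\,g^2\geq\int_\Omega\phi\Big(\frac g4+g^2\Big)
-\int_\Omega\Big(2\abs{\nabla\phi}\,g^2+\frac12\abs{L\phi}\,g\Big).
\end{equation}
Let $a=1/(8m)$ and $\psi(y)=\exp\big(-a\sqrt{1+\abs{y-x}^2}\,\big)$. Then
$\abs{\nabla\psi}\leq\psi/4$ and $\abs{L\psi}\leq\psi/4$. Let $\phi$ be the product of
$\psi$ with a standard cut-off function, equal to $1$ on $B(x,r-1)$ and supported in
$B(x,r)$. Both $\abs{\nabla\phi}$ and $\abs{L\phi}$ are at most $\phi/4+Ce^{-ar}$. By
\eqref{bochner} and \eqref{cacc},
$$
\frac12\int_\Omega\phi\,g^2\leq\int_{\Sigma\cap B(x,r)}g^2+Cr^me^{-ar}.
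$$
Since $\phi\geq c$ on $B(x,2m)$, it is enough to take $r$ large and $\kappa$ small.
\end{proof}

\subsection{Proof of Proposition \ref{unit}}

We count cubes along an interface, as Provenzano \cite{Pr} does for functions. Here the
interface is that of $u$ rather than that of $\Omega$.

Tile $\real m$ by unit cubes. For a cube $Q$ of the tiling, let $x_Q$ be its center, $u_Q$
the mean of $u$ on it, and $jQ$ the concentric cube of side $j$. Note that
$5Q\subset B(x_Q,2m)$. Let $\varepsilon>0$ be a small constant, depending only on $n$ and
fixed below, and let $r,\kappa$ be given by Lemma \ref{flat}. We say that $Q$ is

\smallskip
$\bullet$\quad {\it active} if $\int_{\Sigma\cap B(x_Q,r)}g^2>\kappa$;

$\bullet$\quad {\it full} if $\abs{\Omega\cap Q}>1/2$ and $\abs{\Sigma\cap3Q}\leq1$.

\smallskip
{\bf Step 1: cubes which are not active.} If $Q$ is not active, then
$\int_{5Q}g^2\leq\varepsilon$. Let $\bar u$ be the mean of $u$ on $3Q$. The Poincar\'e
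inequality, and \eqref{ib} with a cut-off function equal to $1$ on $3Q$ and supported in
$5Q$, give
$$
\int_{3Q}\abs{u-\bar u}\leq C\sqrt\varepsilon,\qquad
\int_{3Q}u(1-u)\leq C\sqrt\varepsilon .
$$
Thus $\bar u(1-\bar u)\leq C\sqrt\varepsilon$. If $\varepsilon$ is small, it follows that
the means $u_{Q'}$ over the cubes $Q'\subset3Q$ of the tiling are either all less than
$1/4$ or all greater than $3/4$.

Suppose in addition that $Q$ is full. Use \eqref{ia} with a cut-off function equal to $1$
on $Q$ and supported in $3Q$. Since $\int_{\Sigma\cap3Q}g\leq\sqrt\kappa$, we obtain
$\int_{\Omega\cap Q}(1-u)\leq C\sqrt\varepsilon$. We fix $\varepsilon$ so that this is also
at most $1/4$. Then $u_Q>1/4$, and hence $u_Q>3/4$.

\smallskip
{\bf Step 2: there are many full cubes.} If $Q$ is not full, then
$\abs{\Omega\cap Q}\leq C\abs{\Sigma\cap3Q}$. This is clear if $\abs{\Sigma\cap3Q}>1$, and
it follows from the relative isoperimetric inequality in $Q$ if
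$\abs{\Omega\cap Q}\leq1/2$. Summing over $Q$, we find at least
$\abs\Omega-C\abs\Sigma$ full cubes. If $\varepsilon_0$ is small, this number is at least
$\abs\Omega/2$.

\smallskip
{\bf Step 3: there are many active cubes.} Let $U$ be the union of the cubes which are
active or satisfy $u_Q>3/4$. It is bounded. By Step 1 it contains all full cubes, so
$\abs U\geq\abs\Omega/2$. Again by Step 1, if a cube of $U$ is not active, then all its
neighbors lie in $U$. Hence $\bd U$ consists of faces of active cubes. By the
isoperimetric inequality for $U$, there are at least $c\abs\Omega^{n/m}$ active cubes.

\smallskip
{\bf Step 4: test functions.} Among the centers of the active cubes we can choose at least
$c_0\abs\Omega^{n/m}$ points $x_i$ at mutual distances greater than $4r$. Let $\psi_i$ be a
standard cut-off function, equal to $1$ on $B(x_i,r)$ and supported in $B(x_i,2r)$. The
functions $v_i=\psi_iu$ vanish on $\Sigma$ and have disjoint supports. As
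$\abs{Lu}\leq1$, inequality \eqref{cacc} gives
$$
\int_\Omega(\Delta v_i)^2\leq C,\qquad\text{while}\qquad
\int_\Sigma\Big(\frac{\bd v_i}{\bd N}\Big)^2=\int_\Sigma\psi_i^2g^2>\kappa .
$$
By \eqref{defq}, $q_k\leq C/\kappa$ for all $k\leq c_0\abs\Omega^{n/m}$. This proves the
proposition, and with it Theorem \ref{top}. \qed

\section{Proof of Theorem \ref{hodge}}

Fix $p$ and $k$, and set $\tau=(\lambda'_{k,p})^{-1/2}$. We must show that
$V(\Phi)\leq C\tau k^{1/n}\abs M$.

Let $\mu$ be the image under $\Phi$ of the Riemannian measure of $M$. Let $f(y)$ be the
number of preimages of $y$, counted with sign, under the map $(s,x)\mapsto s\Phi(x)$ from
$[0,1]\times M$ to $\real m$. By the area formula, $f$ is integrable and has compact
support. By Stokes' theorem, for every smooth function $G$ on $\real m$,
\begin{equation}\label{wind}
\int_{\real m}f\,\bd_jG=\pm\int_M\Phi^\star\big(G\,dy_1\wedge\dots\wedge
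\widehat{dy_j}\wedge\dots\wedge dy_m\big),
\end{equation}
where the factor $dy_j$ is omitted. In particular $V(\Phi)=\abs{\int f}$. When $\Phi$ is
the inclusion of $\Sigma$, the function $f$ is $\pm\chi$.

We will show that, away from $k$ points, $f$ oscillates very little at the scale of the
distance to these points. A Hardy inequality then bounds $\abs{\int f}$.

\subsection{Balls which produce small eigenvalues}

Call an open ball $B=B(x,r)$ {\it good} if there are an index $j$ and a function
$G\in C_c^\infty(B)$ with $\abs{\nabla G}\leq1$ such that
$$
\Big|\int f\,\bd_jG\Big|>5\tau\,\mu(2B),\qquad\text{where }2B=B(x,2r).
$$
By \eqref{wind} the left-hand side is at most $r\mu(B)$. So a good ball has radius
$r>5\tau$.

\begin{lemma}\label{link}
There are no $k$ good balls $B_1,\dots,B_k$ such that the balls $2B_i$ are pairwise
disjoint.
\end{lemma}

\begin{proof}
Let $B=B(x,r)$ be good, with index $j$ and function $G$. Write the $n$-form in
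\eqref{wind} as $G\,dy_I\wedge dy_l\wedge dy_{I'}$, where $I$ has $p-1$ indices and $I'$
has $n-p$. Let $\psi$ be a cut-off function equal to $1$ on $B$ and supported in $2B$, with
$0\leq\psi\leq1$ and $\abs{\nabla\psi}\leq2/r$. Define forms on $M$ by
$$
\alpha=\Phi^\star(G\,dy_I),\qquad
\beta=\Phi^\star\big(\psi\,(y_l-x_l)\,dy_{I'}\big).
$$
They are supported in $\Phi^{-1}(2B)$. Since $\Phi$ is $1$-Lipschitz, $\abs{d\alpha}\leq1$
and $\abs{d\beta}\leq5$. Hence, with $L^2(M)$ norms,
$$
\Big|\int_M\alpha\wedge d\beta\Big|=\Big|\int f\,\bd_jG\Big|
>\tau\,\norm{d\alpha}\,\norm{d\beta}.
$$
In particular $d\alpha\neq0$ and $d\beta\neq0$.

Suppose that $k$ balls as in the statement exist. After normalization we get forms
$\alpha_i,\beta_i$, supported in pairwise disjoint sets $\Phi^{-1}(2B_i)$, with
$$
\norm{d\alpha_i}=\norm{d\beta_i}=1,\qquad\int_M\alpha_i\wedge d\beta_i>\tau .
$$
Choose real numbers $a_i$ with $\sum a_i^2=1$ such that, for $\alpha=\sum a_i\alpha_i$, the
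form $d\alpha$ is orthogonal to the first $k-1$ exact $p$-eigenforms. Then
$d\alpha=d\theta$ for a co-exact form $\theta$ with
$\norm\theta\leq\tau\norm{d\alpha}=\tau$. Put $\beta=\sum a_i\beta_i$, so that
$\norm{d\beta}=1$. As $\alpha-\theta$ is closed, Stokes' theorem gives
$$
\tau<\int_M\alpha\wedge d\beta=\int_M\theta\wedge d\beta\leq\tau ,
$$
a contradiction.
\end{proof}

Now select balls $B_i=B(x_i,r_i)$ one after the other. At each step, consider the good
balls whose doubles are disjoint from the doubles of those already selected. Choose one
whose radius is at most twice the infimum of their radii. By Lemma \ref{link} the process
stops after at most $k-1$ steps. Let $P$ consist of the centers $x_i$ and the origin, so
that $P$ has at most $k$ points.

If $B=B(x,r)$ is good, then $2B$ meets some $2B_i$. For the first such $i$, the ball $B$
was a candidate at step $i$, so $r_i\leq2r$ and $\abs{x-x_i}<6r$. Consequently, if we set
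$$
\ell(x)=\max\Big\{\tau,\ \frac{\dist(x,P)}{10}\Big\},
$$
then no ball $B(x,\ell(x))$ is good. After a change of variables, this says that every
$G\in C_c^\infty(B(0,1))$ satisfies, for all $x$ and $j$,
\begin{equation}\label{bad}
\Big|\int f(x+\ell(x)z)\,\bd_jG(z)\,dz\Big|\leq5\tau\,\norm{\nabla G}_\infty\,\rho(x),
\quad\text{where }\rho(x)=\frac{\mu(B(x,2\ell(x)))}{\ell(x)^m}.
\end{equation}
The function $\ell$ is $\frac1{10}$-Lipschitz. So $\abs{x-y}<2\ell(x)$ implies
$\frac56\ell(y)\leq\ell(x)\leq\frac54\ell(y)$, and Fubini's theorem gives
\begin{equation}\label{rho}
\int_{\real m}\rho\leq C\abs M .
\end{equation}

\subsection{A Hardy inequality}

The removal of small balls in the next proof is taken from \cite{CEG2}.

\begin{lemma}\label{hardy}
Let $P\subset\real m$ be a non-empty set of at most $k$ points. Every compactly supported
Lipschitz function $w$ satisfies
$$
\int_{\real m}\abs w\leq(4k)^{1/n}\int_{\real m}\dist(x,P)\,\abs{\nabla w}\,dx .
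$$
\end{lemma}

\begin{proof}
By the coarea formula, applied to the sets $E=\{\abs w>t\}$, it is enough to show that
$$
\abs E\leq(4k)^{1/n}\int_{\bd E}\dist(x,P)\,d\mathcal H^n
$$
for every bounded open set $E$. Write $\abs E=\varpi_mR^m$ and put $s=R(4k)^{-1/n}$. Let
$U$ be the union of the open balls of radius $s$ centered at the points of $P$. Then
$\abs U\leq\abs E/4$ and $\mathcal H^n(\bd U)\leq\frac14m\varpi_mR^n$. By the isoperimetric
inequality, the boundary of $E\setminus U$ has measure at least $\frac34m\varpi_mR^n$.
Hence
$$
\mathcal H^n(\bd E\setminus U)\geq\tfrac12m\varpi_mR^n\geq\varpi_mR^n .
$$
As $\dist(x,P)\geq s$ outside $U$, the claim follows.
\end{proof}

\subsection{End of the proof}

Fix a radial function $\phi\in C_c^\infty(B(0,1))$ with $\int\phi=1$, and set
$$
F(x,r)=\int f(x+rz)\,\phi(z)\,dz,\qquad w(x)=F(x,\ell(x)).
$$
The function $F$ is smooth for $r>0$, and $w$ is Lipschitz with compact support. We have
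$$
r\,\frac{\bd F}{\bd x_j}=-\int f(x+rz)\,\bd_j\phi(z)\,dz,\qquad
r\,\frac{\bd F}{\bd r}=-\int f(x+rz)\,\dv(z\phi)\,dz .
$$
So \eqref{bad} gives $\ell\,\abs{\nabla w}\leq C\tau\rho$ almost everywhere. Since
$\dist(\cdot,P)\leq10\,\ell$, Lemma \ref{hardy} and \eqref{rho} imply
\begin{equation}\label{wsmall}
\int\abs w\leq C\tau k^{1/n}\abs M .
\end{equation}

It remains to compare $\int w$ with $\int f$. For $\abs z\leq1$, the map
$x\mapsto x+\ell(x)z$ is a bi-Lipschitz homeomorphism of $\real m$ with Jacobian
$1+\scal z{\nabla\ell}$. Changing variables and integrating against $\phi(z)\,dz$, we find
$$
\int f=\int w+\sum_j\int\bd_j\ell(x)
\Big(\int f(x+\ell(x)z)\,z_j\phi(z)\,dz\Big)dx .
$$
As $\phi$ is radial, $z_j\phi=\bd_jG$ for a radial function $G\in C_c^\infty(B(0,1))$. By
\eqref{bad} and \eqref{rho}, the last sum is at most $C\tau\abs M$ in absolute value.
Together with \eqref{wsmall}, this gives
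$$
V(\Phi)=\Big|\int f\Big|\leq C\tau k^{1/n}\abs M ,
$$
and the theorem is proved. \qed

\section{Proof of Proposition \ref{opt}}

{\bf Proof of a)} By \cite[Theorems 1, 2 and 3]{RS2}, on the unit ball $T^{[p]}$ is
diagonalized by the eigenforms of the Hodge Laplacian of $\sphere n$, and its eigenvalues
are asymptotic to the square roots of the corresponding Hodge eigenvalues. Weyl's law on
$\sphere n$ then gives
\begin{equation}\label{weyl}
\nu_{k,p}\sim\Big(\frac{n!\,k}{2\binom np}\Big)^{1/n}\qquad\text{as }k\to\infty .
\end{equation}
Now use $h=n+1$, $2\binom np\leq2^n$ and $n!\geq((n+1)/e)^n$.

\medskip
{\bf Proof of b)} Let $\sigma_p(\Sigma)$ be the infimum over $\Sigma$ of the sum of the $p$
smallest principal curvatures. We use two lower bounds of Raulot and Savo for Euclidean
domains with $\sigma_p(\Sigma)>0$:
$$
\nu_{1,p}(\Omega)\geq\sigma_p(\Sigma),\qquad
\lambda'_{1,p}(\Sigma)\geq\sigma_p(\Sigma)\,\sigma_{n-p+1}(\Sigma).
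$$
The first is proved in \cite{RS1}. The second is proved in \cite{RS0} for
$p\leq(n+1)/2$. For strictly convex domains it extends to all $p$, because
$\lambda'_{1,p}=\lambda'_{1,n-p+1}$ by Hodge duality.

For $a\geq1$, consider the spheroid
$$
\Omega_a=\{x_1^2/a^2+x_2^2+\dots+x_m^2<1\}.
$$
Its $n-1$ principal curvatures along the parallels are at least $1$, and the remaining one
is positive. Hence $\sigma_p\geq p-1$. It is convex and contains the unit ball, so
$-\scal xN\geq1$ on its boundary, and the divergence theorem gives $h(\Omega_a)\leq m$.
Therefore $\nu_{1,p}\geq h/m$ for $2\leq p\leq n$, and $\lambda'_{1,p}\geq h^2/m^2$ for
$2\leq p\leq n-1$. These inequalities are invariant under scaling. After rescaling to unit
volume, the boundary area of $\Omega_a$ is continuous in $a$, equals $A_0$ at $a=1$, and
tends to infinity with $a$. So it takes the value $A$.

\medskip
{\bf Proof of c)} The upper bound is Theorem \ref{top}. The domain in b) has
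$\nu_{k,n}\geq A/m$. The ball of unit volume has $\nu_{k,n}\geq c\,k^{1/n}$ for all $k$, by
\eqref{weyl} and because $\nu_{1,n}>0$. The larger of these two quantities is at least
$c(A+k^{1/n})$. \qed

\end{document}
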